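\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\T{{\mathbb T}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}

\begin{document}
\title{The Exponential Rate of Persistence in Annealed Approximations of Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the threshold contact process with parameter $q$ on a random directed graph with $n$ vertices and $r$ inputs per vertex, which is Chatterjee and Durrett's approximation of Kauffman's boolean networks. Mountford and Valesin showed that, for $qr>1$, the extinction time $\tau_n$ is at least $e^{cn}$ for some $c>0$. We determine the optimal constant. Whenever $qr>1$, $\frac1n\log\tau_n$ converges in probability to a number $\gamma(q,r)$ given by a variational problem on the local limit of the graph. Moreover, $\tau_n$ divided by its quenched mean is asymptotically exponential, and the known limiting density is valid at all large times, unless the process has died. Finally, $\gamma(q,r)\sim\frac{2}{r-1}(qr-1)^2$ as $qr\downarrow1$.
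\end{abstract}

\section{Introduction}

Kauffman's random boolean networks \cite{kauff} are a simple picture of gene regulation. Each of $n$ genes is on or off, and is updated by applying a random boolean function to the states of $r$ randomly chosen genes. If each entry of each function is ``on'' with probability $p$, the annealed computation of Derrida and Pomeau \cite{derpo} predicts a transition at $2p(1-p)r=1$, from a regime where activity stops quickly to one where it lasts very long. Chatterjee and Durrett \cite{CD} studied this transition in a model which keeps the graph frozen and replaces the functions by independent coin tosses with parameter $q=2p(1-p)$. In this paper we find how long activity lasts in their model.

Here is the definition. Fix $r\ge2$ and $q\in(0,1)$, and let $V_n=\{x_1,\dots,x_n\}$ with $n>r$. Independently for each $x\in V_n$, choose distinct vertices $y_1(x),\dots,y_r(x)$ uniformly in $V_n\setminus\{x\}$. They form the \emph{influence set} $y(x)$, and these choices define the graph $G_n$. Take independent Bernoulli($q$) variables $B^x_t$. For $D\subset V_n$, put $\xi^D_0=D$ and
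$$\xi^D_{t}=\{x\in V_n:\ B^x_{t}=1\text{ and }y(x)\cap\xi^D_{t-1}\ne\varnothing\},\qquad t\ge1.$$
We write $\xi_t=\xi_t^{V_n}$ and $\tau_n=\min\{t:\xi_t=\varnothing\}$. The joint law of the graph and the process is $\P_n$. The quenched law given the graph is $P_{G_n}$, with expectation $E_{G_n}$. Let $\rho$ be the survival probability of the branching process whose offspring number is $r$ with probability $q$ and $0$ otherwise.

When $qr<1$, the time $\tau_n$ is at most of order $\log n$. Exponential persistence was proved in \cite{CD} for $q(r-1)>1$, and then by Mountford and Valesin in the whole supercritical range.\medskip

\noindent\textbf{Theorem.} \cite{MV} \textit{Let $qr>1$. There is $c>0$ such that, for all $\epsilon>0$ and all sequences $t_n\to\infty$ with $t_n\le e^{cn}$,}
\begin{equation}\label{eq:MV}
\lim_{n\to\infty}\ \inf_{t_n\le t\le e^{cn}}\P_n\left(\rho-\epsilon<\frac{|\xi_t|}{n}<\rho+\epsilon\right)=1.
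\end{equation}
Chatterjee \cite{Ch} later extended exponential persistence to graphs with heterogeneous degrees. These works give a small unspecified constant in the exponent, and do not decide whether $\frac1n\log\tau_n$ has a limit. For the classical contact process, such a limit is known on boxes of $\mathbb Z^d$ \cite{DS,M99}, on truncated regular trees \cite{CMMV}, and on several percolation clusters and Galton--Watson trees \cite{SV}. Those proofs cut the graph into smaller copies of itself. Schapira and Valesin \cite{SV} point out that their method does not apply to graphs such as the configuration model, and $G_n$ presents the same obstacle.

Our main result identifies the limit. The constant $\gamma=\gamma(q,r)$ in it is defined by the variational formula \eqref{eq:gamma}, at the end of this Introduction.

\begin{theorem}\label{thm:main}
If $qr>1$, then $0<\gamma<\infty$ and the following hold as $n\to\infty$.
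\begin{enumerate}
\item[(i)] Both $\frac1n\log\tau_n$ and $\frac1n\log E_{G_n}(\tau_n)$ converge to $\gamma$ in probability.
\item[(ii)] $\sup_{u\ge0}\big|P_{G_n}\big(\tau_n>u\,E_{G_n}(\tau_n)\big)-e^{-u}\big|\to0$ in probability.
\item[(iii)] For all $\epsilon>0$ and all sequences $t_n\to\infty$,
$$\sup_{t\ge t_n}\P_n\left(\xi_t\ne\varnothing,\ \left|\frac{|\xi_t|}n-\rho\right|\ge\epsilon\right)\longrightarrow0.$$
\end{enumerate}
In particular, \eqref{eq:MV} holds for every $c\in(0,\gamma)$ and fails for every $c>\gamma$.
\end{theorem}

We have no closed expression for $\gamma$, but we can describe it at both ends of the supercritical range.

\begin{theorem}\label{thm:asy}
Fix $r\ge2$.
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{q\downarrow1/r}\frac{\gamma(q,r)}{(qr-1)^2}=\frac2{r-1}$.
\item[(ii)] There is $c_r>0$ such that $c_r\log\frac1{1-q}\le\gamma(q,r)\le\log\frac1{1-q}$ for all $q$ close enough to $1$.
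\end{enumerate}
\end{theorem}
In both theorems $q$ is held fixed as $n\to\infty$; we do not treat the critical window.

As in \cite{CD,MV}, much of the work is done with the dual process. Write $x\to z$ if $z\in y(x)$; paths always follow these arrows. Let $y(A)=\cup_{x\in A}y(x)$, with iterates $y^{(k)}(A)$. Given independent Bernoulli($q$) variables $\hat B^x_t$, $t\ge0$, put $\hat\xi^A_0=A$ and
$$\hat\xi^A_{t+1}=y\big(\{x\in\hat\xi^A_t:\hat B^x_t=1\}\big).$$
The vertices in the braces are said to \emph{give birth} at time $t$. If $T$ is fixed and we take $\hat B^x_t=B^x_{T-t}$, then
\begin{equation}\label{eq:dual}
\{\xi^D_T\cap A\ne\varnothing\}=\{\xi^D_{T-s}\cap\hat\xi^A_s\ne\varnothing\},\qquad0\le s\le T.
\end{equation}
In particular, the two processes have the same probability of extinction by time $T$:
$$Z_T=Z_T(G_n):=P_{G_n}(\xi_T=\varnothing)=P_{G_n}(\hat\xi^{V_n}_T=\varnothing).$$

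The proof of Theorem \ref{thm:main} has two parts. First, $-\frac1n\log Z_T$ converges for each fixed $T$ (Proposition \ref{prop:local}). Second, the dual started from any set of linear size nearly catches up, in bounded time, with the dual started from $V_n$ (Proposition \ref{prop:couple}). It follows that the cheapest way to die takes essentially a bounded time, so that the limits in $n$ and $T$ can be exchanged. The second part needs global information on the graph. Indeed, two disjoint copies of $G_n$ have the same local limit as $G_n$, but half the rate per vertex.

The main new step is Proposition \ref{prop:local}. We write $-\log Z_T$ as the least entropy that a controller must spend to kill the process by biasing the coins one at a time. The optimal controller looks at the whole graph. However, the cost is a submodular function of the biases. So we may replace each bias by a quantile of its conditional law given a large neighborhood, with the same quantile level at all vertices, and on average lose almost nothing. This produces a nearly optimal controller that is local.

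Several ingredients are borrowed. Representations by entropy-minimizing controls are standard in large deviations \cite{DE}. The use of a common quantile level is the idea behind the Lov\'asz extension of a submodular function \cite{Lov,Bach}; see \cite{DFFN} for lattice arguments in stochastic control. The first step of Lemma \ref{lem:mix} is in the spirit of sampling bounds for cut norms \cite{AFKK}. Deducing an exponential law from a coupling is a classical argument \cite{M93}.

\subsection{The variational formula for the rate}

The local limit of $G_n$ is the following random tree $\T$, grown from a root $o$. Each vertex $x$ has $r$ inputs $y_1(x),\dots,y_r(x)$, and those not yet present are created as new vertices. In addition, for each $i\le r$, we create an independent Poisson(1) number of new vertices $z$ with $y_i(z)=x$. Thus the vertices from which a path leads to $o$ form a Poisson($r$) Galton--Watson tree.

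In $G_n$ or $\T$, let $\cB(x,R)$ be the subgraph induced by the vertices within undirected distance $R$ of $x$. It is rooted at $x$, and the edge from $z$ to $y_i(z)$ carries the label $i$. We use the following standard facts, which follow by revealing edges one at a time and computing second moments.
\begin{itemize}
\item[\textbf{(L)}] For fixed $R$, the isomorphism class of $\cB(x_1,R)$ converges in total variation to that of $\cB(o,R)$. If $f$ is a function of this class, bounded by a polynomial in the number of vertices, then $\frac1n\sum_xf(\cB(x,R))\to\E f(\cB(o,R))$ in probability and in mean. The same holds if the vertices carry i.i.d.\ marks.
\end{itemize}

Fix $T\ge1$. Give each vertex $x$ independent marks $U_x,\omega_{x,1},\dots,\omega_{x,T}$, uniform on $[0,1]$. Order the \emph{sites} $(x,t)$, $1\le t\le T$, by setting $(z,s)\prec(x,t)$ if $s<t$, or if $s=t$ and $U_z<U_x$. A \emph{strategy} assigns to each site a number $p_{x,t}\in[0,q]$, with $p_{x,T}=0$. This number must be a measurable function of the graph, the marks $U$, and the marks $\omega_{z,s}$ with $(z,s)\prec(x,t)$. Put
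$$\zeta_{x,0}=1,\qquad\zeta_{x,t}=I_{\{\omega_{x,t}<p_{x,t}\}},\qquad h(p)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q},$$
where $I$ denotes an indicator. The \emph{cost} of the strategy at $x$ is
\begin{equation}\label{eq:cost}
C_x=\sum_{t=1}^Th(p_{x,t})\,\max_{i\le r}\zeta_{y_i(x),t-1}.
\end{equation}
A strategy is a \emph{local rule} if, for some finite $R$, $p_{x,t}$ is a function of $t$ and of the isomorphism class of the marked ball $\cB(x,R)$. A local rule can be applied on $\T$ as well as on $G_n$. We define
\begin{equation}\label{eq:gamma}
\gamma_T=\inf\{\E(C_o):\text{ local rules with horizon }T\text{, applied on }\T\},\qquad\gamma=\inf_{T\ge1}\gamma_T.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

From now on $qr>1$, and we write
$$m=qr,\qquad\beta=h(0)=\log\frac1{1-q}.$$
We abbreviate $V_n$, $P_{G_n}$ and $E_{G_n}$ to $V$, $P$ and $E$. A property of $G_n$ holds \emph{with high probability} (w.h.p.) if its probability tends to $1$. The theorem rests on two propositions.

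\begin{proposition}\label{prop:local}
For every $T\ge1$, $-\frac1n\log Z_T\to\gamma_T$ in probability.
\end{proposition}

\begin{proposition}\label{prop:couple}
For every $\delta>0$ there are $K\in\mathbb N$ and $c_1>0$ such that, w.h.p., every $A\subset V$ with $|A|\ge\delta n$ satisfies
$$P\big(|\hat\xi^V_K\setminus\hat\xi^A_K|>\delta n\big)\le e^{-c_1n}.$$
\end{proposition}

We deduce the theorem from them before turning to their proofs.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part (i).} Monotonicity and the Markov property give $P(\tau_n>jT)\le(1-Z_T)^j$, so $E(\tau_n)\le T/Z_T$. Since $T$ is arbitrary, Proposition \ref{prop:local} and Markov's inequality give both upper bounds. Comparison with \eqref{eq:MV} shows that $\gamma\ge c_0>0$, where $c_0$ denotes the constant of \cite{MV}. Also $\gamma\le\gamma_1=\beta$.

For the lower bounds, fix $\delta\in(0,\frac12)$, take $K$ and $c_1$ from Proposition \ref{prop:couple}, and choose an integer $N$ with $c_1N>\gamma$. Let $A_i=\hat\xi^V_{iK}$. Let $A'_{i+1}$ be the state at time $(i+1)K$ of the dual restarted from $V$ at time $iK$, with the same coins. Call $i$ \emph{good} if $|A'_{i+1}\setminus A_{i+1}|\le\delta n$; note that $0$ is good. Let $J=\min\{j:|A_j|<\delta n\}$.

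Fix $j\ge1$. If $J=j$ and no $i\ge0$ in $[j-N,j-1]$ is good, then the event in Proposition \ref{prop:couple} has occurred $N$ times in a row, each time from a set of size at least $\delta n$. This has probability at most $e^{-c_1Nn}$.

Suppose instead that $J=j$ and such an $i$ is good. The sets $D_1=A'_{i+1}\setminus A_{i+1}$ and $D_2=A_j$ have size at most $\delta n$. Set to $0$ the coins of $D_1$ at time $(i+1)K$ and those of $D_2$ at time $jK$. After this modification, the dual restarted from $V$ at time $iK$ is contained in the original dual from time $(i+1)K+1$ on, and is empty at time $jK+1$.

For deterministic $i,D_1,D_2$, the event that the modified restarted dual is empty at time $jK+1$ is independent of the modified coins. These coins all vanish with probability at least $e^{-2\beta\delta n}$, so the event has probability at most $e^{2\beta\delta n}Z_{NK+1}$. There are at most $Ne^{2\varphi(\delta)n}$ choices of $(i,D_1,D_2)$, where $\varphi(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. Therefore, for all $t\ge1$,
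$$P(\tau_n\le t)\le P(J\le t)\le t\left(e^{-c_1Nn}+Ne^{2(\varphi(\delta)+\beta\delta)n}Z_{NK+1}\right).$$
By Proposition \ref{prop:local}, $Z_{NK+1}\le e^{-(\gamma-\delta)n}$ w.h.p. As $\delta$ is arbitrary, $P(\tau_n\le e^{cn})\to0$ in probability for every $c<\gamma$. This gives both lower bounds.\medskip

\noindent\emph{An exact coupling.} Fix $\alpha\in(0,c_0)$ and let $a=\lceil e^{\alpha n}\rceil$. We claim that
\begin{equation}\label{eq:exact}
\kappa_n:=\max_{D\subset V}P\big(\xi^D_a\ne\varnothing,\ \xi^D_a\ne\xi^V_a\big)+P(\tau_n\le2a)\longrightarrow0\quad\text{in probability.}
\end{equation}
Part (i) takes care of the second term. For the first, choose $\delta$ with $\beta\delta<\alpha$, and take the corresponding $K$ and $c_1$. By duality,
$$P(\xi^D_{K+1}\cap A=\varnothing)=E\big[(1-q)^{|\hat\xi^A_K\cap D'|}\big],\qquad D'=\{x:y(x)\cap D\ne\varnothing\}.$$
Comparing with the same identity for $A=V$, we see that w.h.p., for all $D$ and all $A$ with $|A|\ge\delta n$,
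\begin{equation}\label{eq:meet}
P(\xi^D_{K+1}\cap A=\varnothing)\le e^{-c_1n}+e^{\beta\delta n}P(\xi^D_{K+1}=\varnothing).
\end{equation}
Fix $x$, and run the dual $\hat\xi^x$ from $\{x\}$ with the coins $\hat B_t=B_{a-t}$. Let $0\le s<a-K$. On the event $F_x=\{\xi^D_a\ne\varnothing,\ x\in\xi^V_a\setminus\xi^D_a\}$, the sets $\hat\xi^x_s$ and $\xi^D_{a-s-K-1}$ are nonempty, and $\xi^D_{a-s}\cap\hat\xi^x_s=\varnothing$ by \eqref{eq:dual}. Those two sets are independent of the $K+1$ layers of coins between them. So \eqref{eq:meet} gives
$$P(F_x)\le P(0<|\hat\xi^x_s|<\delta n)+e^{-c_1n}+e^{\beta\delta n}P\big(\xi^D_{a-s-K-1}\ne\varnothing,\ \xi^D_{a-s}=\varnothing\big).$$
The first term is at most $e^{\beta\delta n}P(\hat\xi^x_s\ne\varnothing,\ \hat\xi^x_{s+1}=\varnothing)$. Each process dies only once, so averaging over $s$ yields
$$P(F_x)\le e^{-c_1n}+\frac{(K+2)e^{\beta\delta n}}{a-K}.$$
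Summing over $x$ proves \eqref{eq:exact}.\medskip

\noindent\emph{Part (iii).} For $t_n\le t\le a$ we use \eqref{eq:MV}. Let $t>a$. Outside an event of quenched probability at most $\kappa_n$, $\xi_t$ is either empty or equal to the state of the process restarted from $V$ at time $t-a$. That state has the law of $\xi_a$, to which \eqref{eq:MV} applies.\medskip

\noindent\emph{Part (ii).} It suffices to argue along a deterministic sequence of graphs with $\kappa_n\to0$. Let $S(t)=P(\tau_n>t)$. Comparison with the process restarted at time $\max(s-a,0)$ gives $S(s)-S(s+a)\le\kappa_n$ for all $s$.

Next, $S(s)S(t)-S(s+t)$ is the probability that $s<\tau_n\le s+t$ while the process restarted from $V$ at time $s$ is alive at time $s+t$. On this event, either $\tau_n\le s+a$, or the two processes are nonempty and different at time $s+a$. Hence
$$0\le S(s)S(t)-S(s+t)\le2\kappa_n.$$
Let $b=\min\{t:S(t)\le e^{-1}\}$. These estimates give $b\to\infty$ and $S(b)\to e^{-1}$. They then give $S(\lfloor b/k\rfloor)\to e^{-1/k}$ for each $k\in\mathbb N$, and $S(\lfloor ub\rfloor)\to e^{-u}$ for rational $u\geq 0$. By monotonicity the convergence is uniform in $u\ge0$. Since $S(kb)\le e^{-k}$, dominated convergence gives $E(\tau_n)/b\to1$.
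\end{proof}

To prove Proposition \ref{prop:local}, we first explain where the cost \eqref{eq:cost} comes from. Write $\mathrm{Ent}(Q|P)$ for relative entropy. Recall that
\begin{equation}\label{eq:ent}
Q(F)=1\quad\Longrightarrow\quad-\log P(F)\le\mathrm{Ent}(Q|P),
\end{equation}
with equality for $Q=P(\cdot\,|F)$.

\begin{lemma}\label{lem:control}
Fix $G_n$ and distinct marks $(U_x)$, and let $E_\omega$ denote expectation over the marks $\omega$. Every strategy satisfies $E_\omega\sum_xC_x\ge-\log Z_T$. Equality holds for a strategy $p^*$ whose definition commutes with relabelings of the vertices.
\end{lemma}

\begin{proof}
Given a strategy, call the site $v=(x,t)$ \emph{exposed} if $\max_i\zeta_{y_i(x),t-1}=1$. Put $p'_v=p_v$ at exposed sites and $p'_v=q$ elsewhere. Run $\xi$ with the coins $B_v=I_{\{\omega_v<p'_v\}}$, and call their law $Q$. By induction, $\xi_t\subset\{x:\zeta_{x,t}=1\}$, so $\xi_T=\varnothing$. The conditional probability of $\{B_v=1\}$ given the earlier coins is a conditional expectation of $p'_v$. So the chain rule, the convexity of $h$ and $h(q)=0$ give
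$$\mathrm{Ent}(Q|P)\le E_\omega\sum_vh(p'_v)=E_\omega\sum_xC_x,$$
and we apply \eqref{eq:ent}.

Conversely, let $Q=P(\cdot\,|\,\xi_T=\varnothing)$. Sample it in the order $\prec$, by putting $B_v=I_{\{\omega_v<p'_v\}}$ with $p'_v=Q(B_v=1\,|\,B_w,\,w\prec v)$. Since $\{\xi_T=\varnothing\}$ is a decreasing event, $p'_v\le q$. If $y(x)\cap\xi_{t-1}=\varnothing$, the coin at $v=(x,t)$ has no effect on the process, so $p'_v=q$; in this case put $p^*_v=0$. Otherwise put $p^*_v=p'_v$, which is $0$ when $t=T$. Then $p^*$ is a strategy, and its variables $\zeta^*$ satisfy $\zeta^*_{x,t}=I_{\{x\in\xi_t\}}$. Its total cost is $\sum_vh(p'_v)$, whose expectation is $\mathrm{Ent}(Q|P)=-\log Z_T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
If two graphs differ only in $y(x)$, the processes on them agree up to time $T$ when $B^x_1=\dots=B^x_T=0$. By monotonicity, their values of $\log Z_T$ therefore differ by at most $\beta T$. By the bounded differences inequality, it is enough to prove that $z_n:=-\frac1n\E_n\log Z_T$ tends to $\gamma_T$. Here $\E_n$ also averages over the marks.

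Applying a local rule on $G_n$, Lemma \ref{lem:control} and (L) give $z_n\le\E_n(C_{x_1})\to\E(C_o)$. Thus $\limsup z_n\le\gamma_T$. For the other bound we start from $p^*$, whose cost satisfies $\E_n(C^*_x)=z_n$ for every $x$, by symmetry.\medskip

\noindent\emph{Step 1: local rules built from $p^*$.} For $R\ge1$, let $\cF_R(x)$ be the $\sigma$-field generated by the ball $\cB(x,R)$, together with the names and all the marks of its vertices. Put
$$F^R_{x,t}(s)=\P_n\big(p^*_{x,t}\le s\,\big|\,\cF_R(x)\big),\qquad s\in[0,1].$$
We take the version obtained by freezing the marked ball and averaging over the rest of the graph and the remaining marks. By symmetry, $F^R_{x,t}$ depends only on the isomorphism class of the marked ball. It does not depend on the marks $\omega_v$ with $v\not\prec(x,t)$, because $p^*_{x,t}$ does not. Hence, for each $u\in(0,1)$,
$$p^{R,u}_{x,t}=\min\{s\ge0:F^R_{x,t}(s)\ge u\}$$
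is a local rule; on balls that cannot occur in $G_n$ we give it the value $0$. This rule depends on $n$. Denote its cost by $C^{R,u}_x$.\medskip

\noindent\emph{Step 2: their average cost.} For $t\geq1$ let $W^R_{z,t}=\E_n(\zeta^*_{z,t}|\cF_R(z))=1-F^R_{z,t}(\omega_{z,t})$, and let $W^R_{z,0}=1$. Then
$$p^{R,u}_{x,t}\le s\iff u\le F^R_{x,t}(s),\qquad\quad\zeta^{R,u}_{z,t}=1\iff u>1-W^R_{z,t}.$$
Since $h$ decreases to $0$ on $[0,q]$, we have $h(p)=\int I_{\{p\le s\}}\,\lambda(ds)$ for $p\in[0,q]$, where $\lambda(ds)=-h'(s)ds$ is a positive measure on $[0,q]$ of mass $\beta$. Fix $x=x_1$. Integrating over $u$ gives
\begin{equation}\label{eq:quant}
\int_0^1C^{R,u}_x\,du=\sum_{t=1}^T\int\max_{i\le r}\Big(F^R_{x,t}(s)+W^R_{y_i(x),t-1}-1\Big)_+\lambda(ds).
\end{equation}
On the other hand, any two events satisfy $\P(F\cap F')\ge(\P(F)+\P(F')-1)_+$. With $\tilde W^R_{i,t}=\E_n(\zeta^*_{y_i(x),t}|\cF_R(x))$, this gives
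\begin{equation}\label{eq:frechet}
\E_n\big(C^*_x\,\big|\,\cF_{R+1}(x)\big)\ge\sum_{t=1}^T\int\max_{i\le r}\Big(F^{R+1}_{x,t}(s)+\tilde W^{R+1}_{i,t-1}-1\Big)_+\lambda(ds).
\end{equation}

\noindent\emph{Step 3: choice of the radius.} Let $R\ge2$, and let $\mathcal H$ be generated by $y_i(x)$ and the named, marked ball $\cB(y_i(x),R)$. For each $z$, the event $\{y_i(x)=z\}$ belongs to both $\mathcal H$ and $\cF_R(z)$, and the two $\sigma$-fields agree on it. Hence $W^R_{y_i(x),t}=\E_n(\zeta^*_{y_i(x),t}|\mathcal H)$. Since $\cF_{R-1}(x)\subset\mathcal H\subset\cF_{R+1}(x)$,
$$\E_n\big[(\tilde W^{R+1}_{i,t}-W^R_{y_i(x),t})^2\big]\le\E_n\big[(\tilde W^{R+1}_{i,t}-\tilde W^{R-1}_{i,t})^2\big].$$
Both $\tilde W^R_{i,t}$ and $F^R_{x,t}(s)$ are $[0,1]$-valued martingales in $R$. Consequently
$$\sum_{R\ge2}\E_n\big[(F^{R+1}_{x,t}(s)-F^R_{x,t}(s))^2\big]\le1,\qquad\sum_{R\ge2}\E_n\big[(\tilde W^{R+1}_{i,t}-W^R_{y_i(x),t})^2\big]\le2.$$
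Now compare \eqref{eq:quant} with \eqref{eq:frechet}, average over $R$ and use the Cauchy--Schwarz inequality. For every $N\geq1$ we get
$$\frac1N\sum_{R=2}^{N+1}\int_0^1\E_n(C^{R,u}_x)\,du\le z_n+\frac{(1+2r)\beta T}{\sqrt N}.$$
Each $C^{R,u}_x$ here is a function of the marked ball $\cB(x,N+2)$ with values in $[0,\beta T]$. The convergence in (L) holds in total variation, so $\E_n(C^{R,u}_x)\ge\gamma_T-o(1)$ uniformly over all these rules. Letting $n\to\infty$ and then $N\to\infty$ gives $\liminf z_n\ge\gamma_T$.
\end{proof}

Proposition \ref{prop:couple} requires a mixing estimate for the random walk on $G_n$, valid for all sets of linear size after a bounded number of steps. Let $M(x,z)=\frac1rI_{\{x\to z\}}$ be the transition matrix. It acts on row vectors $\mu\in\mathbb R^V$ and contracts the norm $\|\mu\|=\sum_x|\mu(x)|$. We write $\|\mu\|_2$ for the Euclidean norm, $\one$ for the vector of ones, and $\overline\mu=\mu-(\frac1n\sum_x\mu(x))\one$. Put
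$$w_\ell=\one M^\ell,\qquad\Delta_\ell=\frac1n\max_{\mu\in[0,1]^V}\|\overline\mu M^\ell\|=\frac1n\max_{\mu\in[0,1]^V}\Big\|\mu M^\ell-\frac{\|\mu\|}nw_\ell\Big\|.$$
On $\T$, $r^\ell w_\ell(o)$ is the size of generation $\ell$ of a Poisson($r$) branching process. So $w_\ell(o)$ has mean $1$ and second moment at most $r/(r-1)\le2$. By (L), for each fixed $\ell$,
\begin{equation}\label{eq:w}
\|w_\ell\|_2^2\le3n\quad\text{w.h.p.}
\end{equation}
Below, $C$ denotes a constant that depends only on $r$ and may change from line to line.

\begin{lemma}\label{lem:mix}
For each fixed $\ell$, $\Delta_\ell\le Cr^{-\ell/20}$ w.h.p.
\end{lemma}

\begin{proof}
If $M'$ and $M''$ are stochastic matrices that differ only in the rows of a set $D$, a telescoping sum gives
\begin{equation}\label{eq:tele}
\|\mu(M')^\ell-\mu(M'')^\ell\|\le2\sum_{i<\ell}\sum_{z\in D}\big(|\mu|(M')^i\big)(z).
\end{equation}
So resampling $y(x)$ changes $n\Delta_\ell$ by at most $2\sum_{i<\ell}w_i(x)$. By the Efron--Stein inequality and (L), $\Delta_\ell$ has variance $O(1/n)$. Also, $\Delta_\ell\le1$ is nonincreasing in $\ell$. It is therefore enough to show that, for each $j\ge1$,
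\begin{equation}\label{eq:mixgoal}
\limsup_{n\to\infty}\E_n(\Delta_{10j})\le Cj^3r^{-j}.
\end{equation}
Put $k=5j$, $s=\lceil nr^{-6j}\rceil$ and $\Lambda=r^{2j}$, and let $n$ be large.

We begin with an estimate for two walks $X,X'$ that start at given vertices and are independent given $G_n$. Reveal the values $y_i(x)$ as the walks use them, up to time $k$. At most $2k$ values are revealed. Each of them is a vertex already seen (the starting points included) with conditional probability at most $(2k+2)/(n-r)$. Hence, for $i,i'\le k$,
\begin{equation}\label{eq:two}
\P_n\big(X_i=X'_{i'},\ (X_0,\dots,X_i)\ne(X'_0,\dots,X'_{i'})\big)\le9k^2/n.
\end{equation}
By symmetry, $\P_n(X_i=X'_i)$ takes one value $a\le r^{-i}+9k^2/n$ for equal starting points, and one value $b\le9k^2/n$ for distinct starting points. So, for deterministic $\mu\in\mathbb R^V$ and $i\le k$,
\begin{equation}\label{eq:l2}
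\E_n\|\mu M^i\|_2^2=(a-b)\|\mu\|_2^2+b\Big(\sum_x\mu(x)\Big)^2\le\Big(r^{-i}+\frac{9k^2}n\Big)\|\mu\|_2^2+\frac{9k^2}n\Big(\sum_x\mu(x)\Big)^2.
\end{equation}

\noindent\emph{Step 1: reduction to subsets of a small set.} Let $\Delta'=\frac1n\max_{A\subset V}\|I_AM^{2k}-\frac{|A|}nw_k\|$. By convexity, the maximum defining $\Delta_{2k}$ is attained at an indicator. Taking $A=V$ shows that $\|w_{2k}-w_k\|\le n\Delta'$, and so $\Delta_{2k}\le2\Delta'$. Now $I_A$ is the average of $\frac nsI_{A\cap S}$ over all sets $S$ of size $s$. By convexity and symmetry, for one fixed such set $S$,
\begin{equation}\label{eq:sample}
\E_n(\Delta')\le\frac1n\E_n\max_{A\subset S}\|\overline{\nu_A}M^k\|,\qquad\text{where }\nu_A=\frac nsI_AM^k.
\end{equation}

\noindent\emph{Step 2: making $\nu_A$ independent of the graph.} Starting from $S$, reveal the influence sets of the vertices of $D=\cup_{i<k}y^{(i)}(S)$. We have $|D|\le sr^k\le2nr^{-j}$, and the revealed information $\mathcal G$ determines all the $\nu_A$. Call $z$ \emph{clean} if exactly one path of length at most $k$ leads from $S$ to $z$. Let $\nu'_A$ equal $\nu_A$ on clean vertices and $0$ elsewhere. Then
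$$0\le\nu'_A\le\nu'_S\le r^j,\qquad\|\nu'_S\|\le n,\qquad\nu'_S=0\text{ on }D.$$
Moreover $\|\nu_A-\nu'_A\|\le\|\nu_S-\nu'_S\|$. Counting second paths with \eqref{eq:two},
\begin{equation}\label{eq:err1}
\E_n\|\nu_S-\nu'_S\|\le\frac ns\sum_{x,x'\in S}\ \sum_{i'\le k}r^{i'}\,\frac{9k^2}n\le Cj^2r^{-j}n.
\end{equation}
Resample the influence sets of the vertices of $D$, and call the new transition matrix $\tilde M$. It has the law of $M$ and is independent of $\mathcal G$. Let $v=\nu'_S+\one$, so that $|\overline{\nu'_A}|\le v$ for all $A\subset S$. By symmetry, $\E_n(\one\tilde M^i)(z)=1$, and $\E_n\tilde M^i(x,z)\le1/(n-1)$ for $x\ne z$. Since $\nu'_S$ vanishes on $D$, \eqref{eq:tele} gives
\begin{equation}\label{eq:err2}
\E_n\max_{A\subset S}\|\overline{\nu'_A}\tilde M^k-\overline{\nu'_A}M^k\|\le2k\Big(1+\frac n{n-1}\Big)\E_n|D|\le Cjr^{-j}n.
\end{equation}

\noindent\emph{Step 3: truncation and concentration.} Write $\E'$ for expectation given $\mathcal G$. Let $\Gamma(\mu)$ be the result of $k$ iterations of the map $\mu\mapsto\min(\mu\tilde M,\Lambda)$, the minimum being taken in each coordinate. Since $(u-\Lambda)_+\le u^2/\Lambda$, every $\mu$ with $0\le\mu\le v$ satisfies
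$$\|\mu\tilde M^k-\Gamma(\mu)\|\le Y:=\frac1\Lambda\sum_{i=1}^k\|v\tilde M^i\|_2^2.$$
As $\|v\|\le2n$ and $\|v\|_2^2\le4r^jn$, \eqref{eq:l2} gives $\E'(Y)\le Cj^3r^{-j}n$. Put
$$f_A=\big\|\Gamma(\nu'_A)-\Gamma\big(\tfrac1n\|\nu'_A\|\one\big)\big\|,$$
which is within $2Y$ of $\|\overline{\nu'_A}\tilde M^k\|$. The vector $\overline{\nu'_A}$ has sum zero and $\|\overline{\nu'_A}\|_2^2\le r^jn$. So, by Cauchy--Schwarz and \eqref{eq:l2}, $\E'\|\overline{\nu'_A}\tilde M^k\|\le2r^{-2j}n$.

Changing one row of $\tilde M$ changes $f_A$ by at most $4k\Lambda$. Indeed, the iterated map is $1$-Lipschitz for $\|\cdot\|$, and it is applied to vectors bounded by $\Lambda$. The bounded differences inequality thus shows that $f_A$ is subgaussian with variance proxy $4nk^2\Lambda^2$. There are $2^s$ sets $A\subset S$, so
$$\E'\max_{A\subset S}f_A\le\max_{A\subset S}\E'(f_A)+3k\Lambda\sqrt{ns}\le Cj^3r^{-j}n.$$
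A bound of the same form follows for $\E'\max_A\|\overline{\nu'_A}\tilde M^k\|$. Together with \eqref{eq:sample}, \eqref{eq:err1} and \eqref{eq:err2}, this proves \eqref{eq:mixgoal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:couple}]
The variable $|\hat\xi^V_K\setminus\hat\xi^A_K|$ depends on $nK$ coins, and each of them changes it by at most $r^K$. By bounded differences, it suffices to find $K$ such that, w.h.p., its mean is at most $\delta n/2$ whenever $|A|\ge\delta n$.

For $\mu\in\mathbb R^V$, let $N^\mu_t(z)$ be the sum of $\mu(z_0)$ over all paths $z_0\to\dots\to z_t=z$ such that $\hat B^{z_i}_i=1$ for all $i<t$. Then $E(N^\mu_t)=m^t\mu M^t$. Take $\mu=\overline{I_A}$. If $z\in\hat\xi^V_K\setminus\hat\xi^A_K$, then $|N^\mu_K(z)|\ge\delta N^\one_K(z)>0$. Hence, for any $\eta>0$,
\begin{equation}\label{eq:split}
P\big(z\in\hat\xi^V_K\setminus\hat\xi^A_K\big)\le P\big(0<N^\one_K(z)<\eta m^K\big)+\frac{E|N^\mu_K(z)|}{\delta\eta m^K}.
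\end{equation}
By (L), the average over $z$ of the first term converges to $\P(0<Y_K<\eta m^K)$, where $(Y_t)$ is a Poisson($m$) branching process started from one individual. On survival, $Y_t/m^t$ has almost surely a positive limit. We can thus fix $\eta$ so that this probability is less than $\delta/8$ for all large $K$.

For the second term write $K=\ell+k$. By (L) we may discard the $o(n)$ vertices $z$ for which $\cB(z,K)$ is not a tree; let $V'$ be the set of the others. For $z\in V'$ we have $N^\mu_K(z)=\sum_{x\in\Xi}N^\mu_\ell(x)$. Here $\Xi$ is the set of starting points of the paths of length $k$ to $z$ whose coins at times $\ell,\dots,K-1$ equal $1$, so that $P(x\in\Xi)=m^kM^k(x,z)$. The variables $N^\mu_\ell(x)$ with $M^k(x,z)>0$ are independent of each other and of $\Xi$, and $|N^\mu_\ell(x)|\le r^\ell w_\ell(x)$. Separating the conditional mean given $\Xi$ from the fluctuation, we get
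$$E|N^\mu_K(z)|\le m^K\sum_x|\mu M^\ell(x)|\,M^k(x,z)+\Big(m^kr^{2\ell}\sum_xw_\ell(x)^2M^k(x,z)\Big)^{1/2}.$$
By Cauchy--Schwarz and \eqref{eq:w}, w.h.p.\ and for all $A$,
$$\frac1{nm^K}\sum_{z\in V'}E|N^\mu_K(z)|\le\Delta_\ell+\sqrt3\,r^\ell m^{-k/2}.$$
Using Lemma \ref{lem:mix}, choose first $\ell$ and then $k$ so large that this is w.h.p.\ at most $\delta^2\eta/8$. Summing \eqref{eq:split} over $V'$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:asy}}

For part (i) we write $m=1+\eps$ and take $\eps$ small. The constants in $O(\cdot)$ depend only on $r$, and $n$ tends to infinity with $\eps$ fixed. By Lemma \ref{lem:mix}, there is an integer $\ell=O(\log\frac1\eps)$ such that $\Delta_\ell\le\eps^3$ w.h.p. Put
$$L=2\ell,\qquad a_t(A)=\frac1nE|\hat\xi^A_t|.$$
Note that $m^{L+2}=1+O(\ell\eps)$. For the lower bound we follow the dual through $a_L(\hat\xi_t)$. Unlike the size of the dual, this quantity has a drift that can be bounded accurately however the occupied vertices are placed. Two lemmas describe its drift and its fluctuations.

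\begin{lemma}\label{lem:drift}
W.h.p., every $A$ with $|A|\le3\eps n$ satisfies $a_L(A)\le4\eps$ and
$$a_{L+1}(A)\ge(1+\eps)a_L(A)-\tfrac12a_L(A)^2-C\ell\eps^3.$$
\end{lemma}

\begin{proof}
Let $\mu_t(z)=P(z\in\hat\xi^A_t)$ and $a_t=a_t(A)$. A union bound gives $\mu_{t+1}\le m\mu_tM$, so $a_t\le4\eps$ for $t\le L$. If $t\le L$ and $\cB(z,L+1)$ is a tree, then $\mu_{t+1}(z)=1-\prod_{x\to z}(1-q\mu_t(x))$. By (L), only $o(n)$ arrows end at the other vertices. So, uniformly in $A$,
$$ma_t-a_{t+1}\le\frac1n\sum_z\chi\big((q\mu_t(x))_{x\to z}\big)+o(1),\qquad\chi(b_1,b_2,\dots)=\sum_ib_i-1+\prod_i(1-b_i).$$
For arguments in $[0,1]$, $\chi$ is $1$-Lipschitz in each variable and is at most $\sum_{i<i'}b_ib_{i'}$.

Let $\ell\le t\le L$. Since $\mu_t\le m^\ell\mu_{t-\ell}M^\ell$, the vector $\mu'=\min(\mu_t,m^\ell a_{t-\ell}w_\ell)$ satisfies $\|\mu_t-\mu'\|\le m^\ell n\Delta_\ell$. Replacing $\mu_t$ by $\mu'$ above, we obtain
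$$ma_t-a_{t+1}\le q^2m^{2\ell}a_{t-\ell}^2\cdot\frac1n\sum_z\sum_{\{x,x'\}}w_\ell(x)w_\ell(x')+m^{\ell+1}\Delta_\ell+o(1),$$
where the inner sum runs over unordered pairs of distinct vertices with $x\to z$ and $x'\to z$. By (L), the average over $z$ tends to $r^2/2$. Hence, w.h.p.,
\begin{equation}\label{eq:loss}
ma_t-a_{t+1}\le\tfrac12a_{t-\ell}^2+C\ell\eps^3,\qquad\ell\le t\le L.
\end{equation}
The right-hand side is $O(\eps^2)$. Summing over $\ell\le t<L$ gives $a_\ell\le a_L+C\ell\eps^2$, and so $a_\ell^2\le a_L^2+C\ell\eps^3$. Now apply \eqref{eq:loss} with $t=L$.
\end{proof}

\begin{lemma}\label{lem:laplace}
There is $v=r-1+O(\ell\eps)$ such that, for every realization of $G_n$, every $A\subset V$ and $0\le\theta\le2\eps$,
$$\frac1n\log E\exp\big(-\theta n\,a_L(\hat\xi^A_1)\big)\le-\theta\Big(1-\frac{v\theta}2\Big)a_{L+1}(A).$$
\end{lemma}

\begin{proof}
Let $D\subset A$ be the set of vertices that give birth at time $0$, and put $g(D)=n\,a_L(y(D))$. Then $g(D)=n\,a_L(\hat\xi^A_1)$ and $E(g)=n\,a_{L+1}(A)$. Since $\hat\xi^{y(D)}_L=\cup_{x\in D}\hat\xi^{y(x)}_L$, the function $g$ is a nonnegative combination of functions $D\mapsto I_{\{D\cap S\ne\varnothing\}}$ with $S\subset A$. Adding one vertex to $D$ increases $g$ by at most $b=rm^L$.

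For $s\geq0$, let $P_s$ be the law of $D$ tilted by $e^{-sg}$. Under $P_s$, given the status of all other vertices, each $x\in A$ belongs to $D$ with probability at least $q_s=q/(q+(1-q)e^{sb})$. So $P_s$ dominates the product measure with density $q_s$. The function $p\mapsto1-(1-p)^{|S|}$ is concave and vanishes at $0$. Therefore
$$-\frac d{ds}\log E(e^{-sg})=E_s(g)\ge\frac{q_s}qE(g)\ge\big(1-(1-q)(e^{sb}-1)\big)E(g).$$
For $s\le2\eps$ we have $(1-q)(e^{sb}-1)\le vs$ with $v=r-1+O(\ell\eps)$. Integrate over $s\in[0,\theta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
We will use the following consequence of (L). Start the dual from a random set that contains each vertex independently with probability $u_0$, and let births at time $t$ have probability $q_t$. Then the mean density at time $t$, given the graph and the initial set, converges in probability to $u_t$, where
\begin{equation}\label{eq:rec}
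u_{t+1}=1-\exp(-rq_tu_t).
\end{equation}
If $q_t\equiv q$ and $u_0>0$, then $u_t$ tends to the positive solution $\hat\rho=2\eps+O(\eps^2)$ of $\hat\rho=1-e^{-m\hat\rho}$. For part (i), fix $\eta\in(0,\frac12)$ and let $\eps$ be small depending on $\eta$.\medskip

\noindent\emph{Upper bound in (i).} Take $q_0,\dots,q_{T-1}\in[0,q]$ with $q_{T-1}=0$. Let $Q$ be the law under which $\hat B^x_t$ has parameter $q_t$ if $x\in\hat\xi^V_t$, and parameter $q$ otherwise. Its relative entropy is $\sum_th(q_t)E_Q|\hat\xi^V_t|$. So \eqref{eq:ent} and Proposition \ref{prop:local} give
$$\gamma\le\sum_{t<T}u_th(q_t),\qquad u_0=1.$$
We use $q_t=q$, at no cost, until $u_t\le(2+\frac\eta2)\eps$. From then on we take $rq_t=m-s_t$, where $s_t=(2+\eta)\eps-u_t$. By \eqref{eq:rec},
$$u_{t+1}=u_t\Big(1+\eps-s_t-\frac{u_t}2+O(\eps^2)\Big)=u_t\Big(1-\frac{s_t}2-\frac{\eta\eps}2+O(\eps^2)\Big)\le u_t\Big(1-\frac{s_t}2\Big).$$
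So $u_t$ decreases to $0$. As $r^2q(1-q)=r-1+O(\eps)$, Taylor's formula gives
$$u_th(q_t)=\frac{1+O(\eps)}{2(r-1)}u_ts_t^2\le\frac{1+O(\eps)}{r-1}s_t(u_t-u_{t+1})\le\frac{1+O(\eps)}{r-1}\int_{u_{t+1}}^{u_t}\big((2+\eta)\eps-u\big)\,du.$$
The last step, with $q_{T-1}=0$, costs $\beta u_{T-1}$, which vanishes as $T\to\infty$. Thus
\begin{equation}\label{eq:up}
\gamma\le(1+O(\eps))\frac{(2+\eta)^2\eps^2}{2(r-1)}.
\end{equation}

\noindent\emph{Lower bound in (i).} Define
$$\theta(u)=\frac{((2-\eta)\eps-u)_+}{r-1},\qquad\Theta(u)=\int_{\eta\eps}^{\max(u,\eta\eps)}\theta(s)\,ds.$$
Suppose that $G_n$ satisfies the conclusion of Lemma \ref{lem:drift}. We claim that, if $|A|\le3\eps n$ and $u=a_L(A)$, then for all $u'\ge0$,
\begin{equation}\label{eq:step}
P\big(a_L(\hat\xi^A_1)\le u'\big)\le\exp\big\{-(1-\eta)n\big(\Theta(u)-\Theta(u')\big)\big\}.
\end{equation}
Raising $u'$ to $\eta\eps$ does not change the right-hand side, and the claim is trivial when $\Theta(u')\ge\Theta(u)$. So we may assume that $\eta\eps\le u'<\min(u,(2-\eta)\eps)$. Take $\theta=\theta(u')$. We have
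$$a_{L+1}(A)\ge u\Big(1+\eps-\frac u2-\frac{C\ell\eps^2}\eta\Big),\qquad1-\frac{v\theta}2=1-\eps+\frac{\eta\eps}2+\frac{u'}2+O(\ell\eps^2).$$
Since $\ell\eps\to0$ and $u\le4\eps$, the term $\eta\eps/2$ absorbs all errors in the product, which is thus at least $u(1-\frac{u-u'}2)$. By Markov's inequality and Lemma \ref{lem:laplace},
$$\frac1n\log P\big(a_L(\hat\xi^A_1)\le u'\big)\le\theta u'-\theta u\Big(1-\frac{u-u'}2\Big)=-\Big(1-\frac u2\Big)\theta(u')(u-u').$$
This proves \eqref{eq:step}, because $\theta(\cdot)$ is nonincreasing and $u/2\le\eta$.

Let $A_0$ contain each vertex independently with probability $\hat\rho$, and condition on it together with the graph. Fix $T$. By \eqref{eq:rec}, w.h.p.\ $(2-\eta)\eps\le a_t(A_0)\le\frac94\eps$ for all $t\le\max(T,L)$. Put
$$X_t=(1-\eta)n\,\Theta\big(a_L(\hat\xi^{A_0}_t)\big),\qquad F=\{|\hat\xi^{A_0}_t|\le3\eps n\text{ for all }t<T\}.$$
Then $X_0=2(1-\eta)^3\eps^2n/(r-1)$, and $X_T=0$ if $\hat\xi^{A_0}_T=\varnothing$. By \eqref{eq:step}, on $\{|\hat\xi^{A_0}_t|\le3\eps n\}$ the conditional law of $X_t-X_{t+1}$ given the past is dominated by the exponential law of mean $1$. Hence $E[e^{(1-\eta)(X_0-X_T)}I_F]\le\eta^{-T}$.

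Markov's and Harris' inequalities give $P(F)\ge4^{-T}$. Both $F$ and extinction are decreasing events, so Harris' inequality also gives
$$Z_T\le P(\hat\xi^{A_0}_T=\varnothing)\le\frac{P(\{\hat\xi^{A_0}_T=\varnothing\}\cap F)}{P(F)}\le(4/\eta)^Te^{-(1-\eta)X_0}.$$
By Proposition \ref{prop:local}, $\gamma_T\ge2(1-\eta)^4\eps^2/(r-1)$ for every $T$. As $\eta$ is arbitrary, this and \eqref{eq:up} prove (i).\medskip

\noindent\emph{Part (ii).} We have already seen that $\gamma\le\beta$. Let $\delta=\frac1{24}$. By Lemma \ref{lem:mix}, there is $K$, depending only on $r$, with $\Delta_K\le\delta/2$ w.h.p. Let $|A|\ge\delta n$. Since $I_AM^K$ vanishes outside $y^{(K)}(A)$, the vector $w_K$ has mass at most $n/2$ there. By Cauchy--Schwarz and \eqref{eq:w}, $|y^{(K)}(A)|\ge n/12=2\delta n$.

If all coins equal $1$, then $\hat\xi^A_K=y^{(K)}(A)$, and each vanishing coin removes at most $r^K$ vertices. So $|\hat\xi^A_K|\ge\delta n$ unless at least $\delta r^{-K}n$ of the $Kn$ coins vanish. This has probability at most $2^{Kn}e^{-\beta\delta r^{-K}n}$. Iterating, $Z_T$ is at most $T$ times this bound. By Proposition \ref{prop:local},
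$$\gamma\ge\delta r^{-K}\beta-K\log2,$$
which gives (ii) because $\beta\to\infty$ as $q\to1$.
\end{proof}

\end{document}
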